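\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Uq}{{\mathcal U}_q(sl_2)}
\newcommand{\Ur}{\overline{\mathcal U}_{\xi}(sl_2)}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}
\title[Logarithmic invariants by interpolation]{Logarithmic invariants by interpolation of colored Jones invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Murakami's theorem expressing the logarithmic invariants of a framed knot by derivatives of its colored Jones invariants.
On each weight space, the invariant of the restricted quantum group is a polynomial in the Casimir element, and we read off from the state sum that this polynomial is a specialization of one which interpolates colored Jones invariants.
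No deformation of projective modules is needed.
\end{abstract}
\maketitle

\section*{Introduction}
Fix an integer $N\geq 2$ and put $\xi=\exp(\pi\sqrt{-1}/N)$.
Murakami and Nagatomo \cite{MN} attached to each knot a central element of the restricted quantum group $\Ur$, and obtained the logarithmic invariants from its part in the radical.
The center has the basis
\begin{equation}\label{eq:basis}
\hat\rho_1,\dots,\hat\rho_{N-1},\quad
\hat\varphi_1,\dots,\hat\varphi_{N-1},\quad
\hat\kappa_0,\dots,\hat\kappa_N
\end{equation}
introduced in \cite{F}.
Murakami \cite[Theorem 1]{M} expressed all the coefficients in this basis, for every framing, by the colored Jones invariants $V_m$.
We give a short proof of that theorem.
Its principal case concerns the coefficient $\gamma_s^{(N)}$ of $\hat\kappa_s$.
Write $\{n\}_q=q^n-q^{-n}$.

\begin{theorem*}[Murakami; part of Theorem \ref{th:main}]
If $L$ is a knot with framing $0$ and $1\leq s\leq N-1$, then
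\begin{align*}
\gamma_s^{(N)}(L)
&=\frac{\xi}{2N}\,\frac{d}{dq}\{1\}_q\bigl(V_s(L)+V_{2N-s}(L)\bigr)\Big|_{q=\xi}\\
&=\frac{N(\xi-\xi^{-1})}{\pi\sqrt{-1}}\,\frac{d}{dm}V_m(L)\Big|_{m=s,\,q=\xi}.
\end{align*}
\end{theorem*}

\begin{remark}\label{rem:habiro}
The second formula refers to Habiro's expansion (\cite[Theorem 3.1]{H1}, \cite{H2}):
there are $h_i(q)\in{\mathbb Z}[q^{\pm1}]$, depending only on $L$, such that
\begin{equation}\label{eq:habiro}
\{1\}_q\,V_m(L)=\sum_{i\geq0}h_i(q)\prod_{j=-i}^{i}\{m+j\}_q
\qquad(m=1,2,\dots).
\end{equation}
The derivative in $m$ is taken term by term, with $\xi^m=\exp(\pi\sqrt{-1}\,m/N)$.
If $q=\xi$ and $m$ is an integer, each term with $i\geq N$ has at least two vanishing factors, so its derivative is zero.
\end{remark}

The proof in \cite{M} constructs two families of $\Uq$-modules, identifies their specializations with projective modules by explicit isomorphisms, and specializes the $R$ matrix on them.
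It then computes an off-diagonal entry of the tangle operator and differentiates \eqref{eq:habiro} case by case.
The idea of finding the radical part as a limit of difference quotients is already in \cite{MN}, where the weight is deformed instead of $q$.
Creutzig, Milas and Rupert \cite{CMR} use a similar deformation for the unrolled quantum group.

Our proof constructs no modules.
Its one new step is Lemma \ref{lem:key}, which rewrites each term of the state sum, on a fixed weight space, as a polynomial in the Casimir element $C$.
The rest is Taylor's formula and the chain rule.

The use of $C$ has precedents.
Habiro \cite{H1,H2} interprets \eqref{eq:habiro} as a series in $C$, and polynomials in $C$ are used to describe the center in \cite{K} and \cite{F}.
The result closest to Lemma \ref{lem:key} is due to Chen, Kuppum and Srinivasan \cite[Sect.~4]{CKS}.
They show that, at a root of unity of odd order, the invariant of a $0$-framed knot is a polynomial in $C$.
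Their argument rests on Habiro's integrality theorem for bottom tangles and on his description of the center of a completed integral form, and they treat framings with a separate formula for the ribbon element.
Lemma \ref{lem:key} needs only commutation relations and covers all framings at once.
From Habiro's work we quote only \eqref{eq:habiro}, which is needed to state the theorem.

Sections 1 and 2 fix conventions for the colored Jones invariant and the restricted quantum group.
The proof is in Sect.~3.

\section{Colored Jones invariant}
\subsection{Notations}
We put
\[
[n]_q=\frac{\{n\}_q}{\{1\}_q},\quad
\{n\}_q!=\prod_{k=1}^n\{k\}_q,\quad
[n]_q!=\prod_{k=1}^n[k]_q,\quad
c_n(q)=q^n+q^{-n},
\]
and write $\{n\}$, $[n]$, $c_n$ for the values at $q=\xi$.
This specialization always includes $q^{1/2}=\exp(\pi\sqrt{-1}/2N)$.
Let $\cO\subset{\mathbb C}(q^{1/2})$ be the ring of functions with no pole at this point.
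Then $\{1\}_q$ and $[n]_q!$ for $n<N$ are units of $\cO$, while $\{n\}_q!$ vanishes at $\xi$ for $n\geq N$.

\subsection{Quantum group $\Uq$}
The ${\mathbb C}(q^{1/2})$-algebra $\Uq$ has generators $E$, $F$, $K^{\pm1}$ and relations
\[
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{\{1\}_q}.
\]
A vector $v$ has \emph{weight} $\lambda\in{\mathbb Z}$ if $Kv=q^\lambda v$.
Let $W_m$ be the irreducible module with weights $m-1,m-3,\dots,1-m$.
The Casimir element
\begin{equation}\label{eq:casimir}
C=\{1\}_q^2\,FE+qK+q^{-1}K^{-1}=\{1\}_q^2\,EF+q^{-1}K+qK^{-1}
\end{equation}
is central and acts on $W_m$ by $c_m(q)$.
The divided powers $E^{(n)}=E^n/[n]_q!$ and $F^{(n)}=F^n/[n]_q!$ satisfy the standard rules
\begin{equation}\label{eq:divided}
\begin{gathered}
E^{(a)}E^{(b)}=\qbinom{a+b}{a}E^{(a+b)},\qquad
F^{(a)}F^{(b)}=\qbinom{a+b}{a}F^{(a+b)},\\
E^{(a)}F^{(b)}v=\sum_{j=0}^{\min(a,b)}\qbinom{\lambda+a-b}{j}F^{(b-j)}E^{(a-j)}v
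\end{gathered}
\end{equation}
for $v$ of weight $\lambda$ \cite[3.1.9, 23.1.3]{Lu}.
All the $q$-binomial coefficients here lie in ${\mathbb Z}[q^{\pm1}]$.

\subsection{Tangle invariant}
Let $L$ be a knot with framing $0$, and let $L^f$ be the same knot with framing $f\in{\mathbb Z}$.
Present $L^f$ as the closure of a braid with $l$ crossings.
Closing all strings but one gives a $(1,1)$-tangle $T$ with a single strand.
The universal invariant of $T$ \cite{La,O} is obtained by placing
\begin{equation}\label{eq:R}
\begin{aligned}
R&=q^{H\otimes H/2}\sum_{n\geq0}q^{n(n-1)/2}\,\{n\}_q!\,E^{(n)}\otimes F^{(n)},\\
R^{-1}&=\Bigl(\sum_{n\geq0}(-1)^nq^{-n(n-1)/2}\,\{n\}_q!\,E^{(n)}\otimes F^{(n)}\Bigr)q^{-H\otimes H/2}
\end{aligned}
\end{equation}
at the positive and negative crossings, placing $K$ on each closing arc, and multiplying along the strand.
Here $q^{H\otimes H/2}$ acts by $q^{\mu\nu/2}$ on a pair of vectors of weights $\mu$, $\nu$.
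This is the $R$ matrix of \cite{M}, written with divided powers.

A \emph{state} $\bn=(n_1,\dots,n_l)$ is a choice of one summand of \eqref{eq:R} at each crossing.
The state and the weight $\lambda$ of the incoming vector determine the weight everywhere along the strand.
Hence the term of $\bn$ acts on vectors of weight $\lambda$ as
\begin{equation}\label{eq:state}
Z_\bn=\pm q^{d/2}\,\{n_1\}_q!\cdots\{n_l\}_q!\;X_\bn ,
\end{equation}
where $X_\bn$ is the product of the $2l$ elements $E^{(n_j)}$, $F^{(n_j)}$ in the order given by the strand.
The sign and the integer $d$ depend only on the diagram, $\bn$ and $\lambda$.

The sum $\sum_\bn Z_\bn$ acts on $W_m$ by the \emph{normalized colored Jones invariant} $\widetilde V_m(L^f)$, and
\begin{equation}\label{eq:framing}
V_m(L^f)=[m]_q\,\widetilde V_m(L^f)=q^{f(m^2-1)/2}\,V_m(L);
\end{equation}
see \cite{RT,O}.

\section{Restricted quantum group $\Ur$}
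\subsection{The algebra and its tangle invariant}\label{ss:restricted}
To get $\Ur$, put $q=\xi$ in the relations of $\Uq$ and impose $E^N=F^N=0$ and $K^{2N}=1$.
Its $R$ matrix is \eqref{eq:R} with the sums restricted to $n<N$ and with $q=\xi$.
The construction above then gives a central element $z=z(L^f)$ of $\Ur$ \cite{MN,M}.

Call a state \emph{small} if all $n_j<N$.
By definition, $z$ acts on a vector $v$ with $Kv=\xi^\lambda v$ as the sum of \eqref{eq:state} over the small states, taken at $q=\xi$.
Any such integer $\lambda$ may be used.
Indeed, adding $2N$ to $\lambda$ changes each exponent $\mu\nu/2$ by $N(\mu+\nu)+2N^2$, and this is a multiple of $2N$ because all weights along the strand have the same parity.

\subsection{Centers of $\Ur$}
The center has a basis $e_0,\dots,e_N$, $w_1^\pm,\dots,w_{N-1}^\pm$ \cite[Proposition 4.4.4]{F}, so we can write
\[
z=\sum_{s=0}^N a_s\,e_s+\sum_{s=1}^{N-1}\bigl(b_s^+w_s^++b_s^-w_s^-\bigr).
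\]
This basis is specified by its action on modules, of which we need the following part.
\begin{enumerate}
\item[(i)] For $0\leq s\leq N$, the element $z$ acts by $a_s$ on the irreducible module generated by a vector $u$ with $Eu=0$ and $Ku=\xi^{s-1}u$.
\item[(ii)] For $1\leq s\leq N-1$, the projective modules ${\mathcal P}_s^+$ and ${\mathcal P}_{N-s}^-$ contain vectors $v^+$ and $v^-$, respectively, with
\begin{gather*}
Kv^\pm=\xi^{\pm s-1}v^\pm,\qquad FEv^\pm\neq0,\qquad (FE)^2v^\pm=0,\\
z\,v^\pm=a_s\,v^\pm+b_s^\pm\,FEv^\pm.
\end{gather*}
\end{enumerate}
In the bases of \cite[Sect.~2.2]{M}, the vectors $v^+$, $FEv^+$, $v^-$, $FEv^-$ are ${\mathbf b}_0^+$, ${\mathbf a}_0^+$, ${\mathbf y}_0^-$, ${\mathbf x}_0^-$.

The basis \eqref{eq:basis}, normalized as in \cite{M}, consists of $\hat\kappa_0=e_0$, $\hat\kappa_N=-e_N$ and
\[
\hat\kappa_s=\frac{w_s^++w_s^-}{[s]^2},\quad
\hat\varphi_s=\frac{(N-s)w_s^+-s\,w_s^-}{N[s]^2},\quad
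\hat\rho_s=\frac{(-1)^{N+s}}{N\{s\}}\,(e_s-c_s\hat\kappa_s)
\]
for $1\leq s\leq N-1$.
Thus the coefficients $\alpha_s^{(N)}$, $\beta_s^{(N)}$, $\gamma_s^{(N)}$ of $\hat\rho_s$, $\hat\varphi_s$, $\hat\kappa_s$ in $z$ are
\begin{equation}\label{eq:change}
\begin{gathered}
\alpha_s^{(N)}=(-1)^{N+s}N\{s\}\,a_s,\qquad
\beta_s^{(N)}=[s]^2(b_s^+-b_s^-),\\
\gamma_s^{(N)}=c_s\,a_s+[s]^2\,\frac{s\,b_s^++(N-s)\,b_s^-}{N}
\qquad(1\leq s\leq N-1),\\
\gamma_0^{(N)}=a_0,\qquad \gamma_N^{(N)}=-a_N .
\end{gathered}
\end{equation}

\section{Logarithmic invariants of knots}
\subsection{Logarithmic invariants}
We begin with the coefficients $a_s$ and $b_s^\pm$ of $z=z(L^f)$.
The formulas for $b_s^\pm$ below are equivalent to \cite[Proposition 2]{M} by l'H\^opital's rule.

\begin{proposition}\label{prop:b}
We have $a_0=\widetilde V_{2N}(L^f)|_{q=\xi}$, and $a_s=\widetilde V_s(L^f)|_{q=\xi}$ for $1\leq s\leq N$.
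For $1\leq s\leq N-1$, put $m_+=s$ and $m_-=2N+s$. Then
\begin{equation}\label{eq:b}
b_s^\pm=\{1\}^2\lim_{q\to\xi}
\frac{\widetilde V_{m_\pm}(L^f)-\widetilde V_{2N-s}(L^f)}{c_{m_\pm}(q)-c_{2N-s}(q)}.
\end{equation}
\end{proposition}

We deduce this in Sect.~\ref{ss:proof} from the next lemma.

\subsection{Interpolation on a weight space}
\begin{lemma}\label{lem:key}
For each integer $r\geq1$ there is a polynomial $P(q,x)\in\cO[x]$ such that
\begin{enumerate}
\item[(a)] $\widetilde V_m(L^f)=P(q,c_m(q))$ for $m=r,\,r+2,\,\dots,\,r+2N-2$;
\item[(b)] $zv=P(\xi,C)\,v$ for every vector $v$ of a $\Ur$-module with $Kv=\xi^{r-1}v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $m$ in (a), choose a nonzero $v_m\in W_m$ of weight $\lambda=r-1$.
Since $\lambda+2N>m-1$, we have $E^Nv_m=0$.
Consider the finitely many states with all $n_j<r+2N$.
They include the small states, and all other states act by zero on these $W_m$.
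For each of them we find $P_\bn\in\cO[x]$, independent of $m$, with $Z_\bn v_m=P_\bn(q,C)\,v_m$.

First, a word in $E$ and $F$ with equally many of each letter acts on vectors of weight $\lambda$ as an element of $\cO[C]$.
Indeed, if the word is not empty, it contains $FE$ or $EF$ as an adjacent pair.
This pair is applied to a vector of some weight $\mu$ determined by $\lambda$ and the word, and by \eqref{eq:casimir} it acts as $(C-c_{\mu\pm1}(q))/\{1\}_q^2$.
Move this central factor to the front and repeat.

If $\bn$ is small, the $[n_j]_q!$ are units of $\cO$, so $Z_\bn$ is such a word times an element of $\cO$.
This gives $P_\bn$.
The same computation is valid in $\Ur$, so the term of $\bn$ in $zv$ is $P_\bn(\xi,C)\,v$.

If $\bn$ is not small, reorder $X_\bn$ by \eqref{eq:divided}.
It preserves weights, so on vectors of weight $\lambda$ it becomes a finite sum $\sum_k g_k\,F^{(k)}E^{(k)}$ with $g_k\in{\mathbb Z}[q^{\pm1}]$ independent of $m$.
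The terms with $k\geq N$ kill $v_m$.
Those with $k<N$ act as elements of $\cO[C]$, because $[k]_q!$ is a unit.
By \eqref{eq:state}, we get a polynomial $P_\bn$ lying in $\{n_1\}_q!\cdots\{n_l\}_q!\,\cO[x]$.
Since some $n_j\geq N$, it satisfies $P_\bn(\xi,x)=0$.

Put $P=\sum_\bn P_\bn$.
Then (a) holds because $Cv_m=c_m(q)\,v_m$, and (b) holds because only the small states contribute to $P(\xi,x)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:b}}\label{ss:proof}
Apply Lemma \ref{lem:key} to the vector $u$ in (i), with $r=s$ if $s\geq1$ and $r=2N$ if $s=0$.
Since $Cu=c_ru$, we get $a_s=P(\xi,c_r)=\widetilde V_r(L^f)|_{q=\xi}$.

Next apply it to $v^+$ with $r=s$, and to $v^-$ with $r=2N-s$.
On the weight space of $v^\pm$ we have $C=c_s+\{1\}^2FE$, and $(FE)^2v^\pm=0$.
So Taylor's formula gives
\[
z\,v^\pm=P(\xi,c_s)\,v^\pm+\{1\}^2\,\partial_xP(\xi,c_s)\,FEv^\pm,
\]
and $b_s^\pm=\{1\}^2\,\partial_xP(\xi,c_s)$ by (ii).
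The two colors $m_\pm$ and $2N-s$ both occur in the list in (a): the smaller is $r$, and the larger is $r+2(N-s)$ or $r+2s$.
Hence the quotient in \eqref{eq:b} is the value of
\[
\frac{P(q,x)-P(q,y)}{x-y}\in\cO[x,y]
\]
at $x=c_{m_\pm}(q)$, $y=c_{2N-s}(q)$.
As $q\to\xi$, both $x$ and $y$ tend to $c_s$, so the quotient tends to $\partial_xP(\xi,c_s)$.
\qed

\subsection{Habiro's formula}
Since $\{m+j\}_q\{m-j\}_q=c_m(q)^2-c_j(q)^2$, and the terms of \eqref{eq:habiro} with $i\geq m$ vanish, \eqref{eq:habiro} and \eqref{eq:framing} give
\begin{equation}\label{eq:A}
\widetilde V_m(L^f)=q^{f(m^2-1)/2}A(q,c_m(q))\qquad(1\leq m\leq 3N),
\end{equation}
where
\[
A(q,x)=\sum_{i=0}^{3N-1}h_i(q)\prod_{j=1}^i\bigl(x^2-c_j(q)^2\bigr)\in\cO[x].
\]
For an integer $s$ put
\[
A_s=A(\xi,c_s),\qquad A_s'=\partial_xA(\xi,c_s),\qquad \theta_s=\xi^{f(s^2-1)/2}.
\]
These depend only on $s$ modulo $2N$.

\begin{proposition}\label{prop:A}
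We have $a_s=\theta_sA_s$ for $0\leq s\leq N$. For $1\leq s\leq N-1$,
\begin{align*}
[s]^2\,b_s^+&=\theta_s\bigl(\{s\}^2A_s'+f\,(s-N)\,\{s\}A_s\bigr),\\
[s]^2\,b_s^-&=\theta_s\bigl(\{s\}^2A_s'+f\,s\,\{s\}A_s\bigr).
\end{align*}
\end{proposition}

\begin{proof}
Substitute \eqref{eq:A} into Proposition \ref{prop:b}. This gives $a_s$ at once.
Both $c_m(q)$ and the right side of \eqref{eq:A} are even in $m$, so in \eqref{eq:b} we may use the pair $m=m_\pm$, $m'=s-2N$.
These are congruent to $s$ modulo $2N$. With $q=\xi e^t$ we therefore have
\begin{align*}
c_m(q)-c_{m'}(q)&=(m-m')\,\{s\}\,t+O(t^2),\\
q^{f(m^2-1)/2}-q^{f(m'^2-1)/2}&=\tfrac12\,\theta_s\,f\,(m^2-m'^2)\,t+O(t^2).
\end{align*}
The product rule for difference quotients now gives
\[
b_s^\pm=\{1\}^2\,\theta_s\Bigl(A_s'+f\,\frac{m+m'}{2\{s\}}\,A_s\Bigr),
\]
and $(m+m')/2$ equals $s-N$ for the sign $+$ and $s$ for the sign $-$.
\end{proof}

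\subsection{Coefficients of centers}
Put $\Gamma_s=c_sA_s+\{s\}^2A_s'$ for every integer $s$, and insert Proposition \ref{prop:A} into \eqref{eq:change}.
The terms with the factor $f$ cancel in $\gamma_s^{(N)}$, and we obtain
\begin{equation}\label{eq:gamma}
\gamma_s^{(N)}=\theta_s\Gamma_s\quad(1\leq s\leq N-1),\qquad
\gamma_0^{(N)}=\tfrac12\theta_0\Gamma_{2N},\qquad
\gamma_N^{(N)}=\tfrac12\theta_N\Gamma_N.
\end{equation}
For the last two we used $c_{2N}=2$, $c_N=-2$ and $\{2N\}=\{N\}=0$.

It remains to recognize $\Gamma_s$ as a derivative.
Let
\[
G(q,y)=(y-y^{-1})\,A(q,y+y^{-1}).
\]
Then $y\,\partial_yG=\Gamma_s$ at $(q,y)=(\xi,\xi^s)$, and $G(q,q^m)$ is the sum of the terms of \eqref{eq:habiro} with $i<3N$.
By Remark \ref{rem:habiro} and the chain rule, for every integer $s$,
\begin{equation}\label{eq:dm}
\{1\}\,\frac{d}{dm}V_m(L)\Big|_{m=s,\,q=\xi}=\frac{\pi\sqrt{-1}}{N}\,\Gamma_s .
\end{equation}
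If $m\equiv m'\equiv s$ modulo $2N$, the chain rule also gives
\[
\xi\,\frac{d}{dq}\bigl(G(q,q^m)-G(q,q^{m'})\bigr)\Big|_{q=\xi}=(m-m')\,\Gamma_s ,
\]
because the two terms $\partial_qG(\xi,\xi^s)$ cancel.
Take $(m,m')=(s,s-2N)$, $(N,-N)$ and $(2N,-2N)$.
Since $G(q,y^{-1})=-G(q,y)$, we get
\begin{equation}\label{eq:dq}
\begin{aligned}
\xi\,\frac{d}{dq}\{1\}_q\bigl(V_s(L)+V_{2N-s}(L)\bigr)\Big|_{q=\xi}&=2N\,\Gamma_s
&&(1\leq s\leq N-1),\\
\xi\,\frac{d}{dq}\{1\}_qV_k(L)\Big|_{q=\xi}&=k\,\Gamma_k
&&(k=N,\ 2N).
\end{aligned}
\end{equation}
We can now state the full result.

\begin{theorem}[{\cite[Theorem 1]{M}}]\label{th:main}
Let $L^f$ be a knot with framing $f$, let $L$ be the same knot with framing $0$, and put $\theta_s=\xi^{f(s^2-1)/2}$.
For $1\leq s\leq N-1$,
\begin{align*}
\alpha_s^{(N)}(L^f)&=(-1)^{N+s}N\,\{1\}\,V_s(L^f)\big|_{q=\xi},\\
\beta_s^{(N)}(L^f)&=-Nf\,\{1\}\,V_s(L^f)\big|_{q=\xi},\\
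\gamma_s^{(N)}(L^f)&=\frac{\xi\,\theta_s}{2N}\,\frac{d}{dq}\{1\}_q\bigl(V_s(L)+V_{2N-s}(L)\bigr)\Big|_{q=\xi}\\
&=\frac{N\{1\}\,\theta_s}{\pi\sqrt{-1}}\,\frac{d}{dm}V_m(L)\Big|_{m=s,\,q=\xi}.
\end{align*}
The two remaining coefficients are
\begin{align*}
\gamma_0^{(N)}(L^f)=\widetilde V_{2N}(L^f)\big|_{q=\xi}
&=\frac{\xi\,\theta_0}{4N}\,\frac{d}{dq}\{1\}_qV_{2N}(L)\Big|_{q=\xi}\\
&=\frac{N\{1\}\,\theta_0}{2\pi\sqrt{-1}}\,\frac{d}{dm}V_m(L)\Big|_{m=2N,\,q=\xi},\\
\gamma_N^{(N)}(L^f)=-\widetilde V_{N}(L^f)\big|_{q=\xi}
&=\frac{\xi\,\theta_N}{2N}\,\frac{d}{dq}\{1\}_qV_{N}(L)\Big|_{q=\xi}\\
&=\frac{N\{1\}\,\theta_N}{2\pi\sqrt{-1}}\,\frac{d}{dm}V_m(L)\Big|_{m=N,\,q=\xi}.
\end{align*}
In particular, for $f=0$ all $\theta_s$ equal $1$ and all $\beta_s^{(N)}(L)$ vanish.
\end{theorem}

\begin{proof}
The formulas for $\alpha_s^{(N)}$ and $\beta_s^{(N)}$ follow from \eqref{eq:change} and Proposition \ref{prop:A}, since $\{s\}\,\theta_sA_s=\{1\}\,V_s(L^f)|_{q=\xi}$.
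The first expressions for $\gamma_0^{(N)}$ and $\gamma_N^{(N)}$ follow from \eqref{eq:change} and Proposition \ref{prop:b}.
The others are \eqref{eq:gamma} combined with \eqref{eq:dm} and \eqref{eq:dq}.
\end{proof}

\begin{remark}
The introduction of \cite{M} states the formula for $\gamma_s^{(N)}$ in the range $1\leq s\leq N$.
At $s=N$ it needs the extra factor $1/2$ shown above, which is present in \cite[Theorem 1]{M}.
For example, the unknot has $\gamma_N^{(N)}=-1$ and $\Gamma_N=-2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{CKS}
Q. Chen, S. Kuppum and P. Srinivasan,
{\it On the relation between the WRT invariant and the Hennings invariant,}
arXiv:0709.2318.

\bibitem{CMR}
T. Creutzig, A. Milas and M. Rupert,
{\it Logarithmic link invariants of $\overline U_q^H(\mathfrak{sl}_2)$ and asymptotic dimensions of singlet vertex algebras,}
arXiv:1605.05634.

\bibitem{F}
B. L. Feigin, A. M. Gainutdinov, A. M. Semikhatov and I. Yu. Tipunin,
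{\it Modular group representations and fusion in logarithmic conformal field theories and in the quantum group center,}
Comm. Math. Phys. {\bf 265} (2006), 47--93.

\bibitem{H1}
K. Habiro,
{\it On the quantum $sl_2$ invariants of knots and integral homology spheres,}
Geom. Topol. Monogr. {\bf 4} (2002), 55--68.

\bibitem{H2}
K. Habiro,
{\it A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres,}
Invent. Math. {\bf 171} (2008), 1--81.

\bibitem{K}
T. Kerler,
{\it Mapping class group actions on quantum doubles,}
Comm. Math. Phys. {\bf 168} (1995), 353--388.

\bibitem{La}
R. J. Lawrence,
{\it A universal link invariant using quantum groups,}
Differential geometric methods in theoretical physics (Chester, 1988), World Scientific, 1989, 55--63.

\bibitem{Lu}
G. Lusztig,
{\it Introduction to quantum groups,}
Progr. Math. {\bf 110}, Birkh\"auser, 1993.

\bibitem{M}
J. Murakami,
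{\it From colored Jones invariants to logarithmic invariants,}
Tokyo J. Math. {\bf 41} (2018), 453--475.
Our references are to arXiv:1406.1287.

\bibitem{MN}
J. Murakami and K. Nagatomo,
{\it Logarithmic knot invariants arising from restricted quantum groups,}
Internat. J. Math. {\bf 19} (2008), 1203--1213.

\bibitem{O}
T. Ohtsuki,
{\it Colored ribbon Hopf algebras and universal invariants of framed links,}
J. Knot Theory Ramifications {\bf 2} (1993), 211--232.

\bibitem{RT}
N. Reshetikhin and V. G. Turaev,
{\it Ribbon graphs and their invariants derived from quantum groups,}
Comm. Math. Phys. {\bf 127} (1990), 1--26.
\end{thebibliography}
\end{document}
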